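\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A sharp threshold for Hopf bifurcation]{A sharp threshold for Hopf
bifurcation in a diffusive predator--prey model with heterogeneous growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

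\begin{document}
\begin{abstract}
We determine exactly when spatial variation of the growth rates can destabilize
a positive equilibrium of the diffusive Lotka--Volterra predator--prey system
with Neumann boundary conditions. Let $a,e$ be the self-limitation constants and
$b,c$ the predation constants. The answer depends only on the dimension $N$ and
on $k=\sqrt{bc/(ae)}$. If $k\le k_N$, every positive equilibrium is linearly
stable. If $k>k_N$, then on every domain and for all diffusion rates, suitable
growth rates produce a supercritical Hopf bifurcation, and hence stable periodic
solutions. Here $k_N^2=9+6\sqrt3$ for $N\ge2$, and $k_1\approx31.9$ is the
minimum of an elementary function. For $N\ge2$, the same number is the exact
threshold for uniqueness and for global stability. We also show that, under
Dirichlet boundary conditions, Hopf bifurcation and multiple positive equilibria
occur with constant coefficients on suitable domains.
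\vspace{1em}

\textbf{Keywords}: predator--prey system, spatial heterogeneity, sharp
threshold, supercritical Hopf bifurcation, global stability, nonuniqueness.

\textbf{AMS Subject Classification}: 35K57, 35B32, 35B35, 92D25.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Once self-limitation is included, the predator--prey equations of Lotka
\cite{Lotka} and Volterra \cite{Volterra} have no cycles: a positive equilibrium
attracts all positive solutions. Random dispersal in a closed, uniform habitat
does not change this. Much less is known when the growth rates depend on
position. We refer to \cite{CC,LamLou} for background on reaction--diffusion
models in heterogeneous environments.

Let $\Omega\subset\R^N$, $N\ge1$, be a smooth bounded domain. We consider
\begin{equation}
\left\{
\begin{aligned}
&u_t=d\Delta u+u\bigl(r(x)-au-bv\bigr),&&t>0,\ x\in\Omega,\\
&v_t=D\Delta v+v\bigl(m(x)+cu-ev\bigr),&&t>0,\ x\in\Omega,\\
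&\partial_\nu u=\partial_\nu v=0,&&t>0,\ x\in\partial\Omega,
\end{aligned}
\right.
\label{eq:model}
\end{equation}
for a prey $u$ and a predator $v$. Throughout, $d,D,a,b,c,e$ are positive
\emph{constants}, and $r,m\in C(\overline\Omega)$ may change sign. An equilibrium
is \emph{linearly stable} if all eigenvalues of its linearization have negative
real part, and \emph{nondegenerate} if zero is not an eigenvalue.

For $N=1$, there is at most one positive equilibrium, by a theorem of
L\'opez-G\'omez and Pardo \cite[Theorem~4.1]{LGP98}. Lou and Xin \cite{LouXin}
recently discovered that it can be unstable. Allowing the interaction
coefficients to vary in space as well, they constructed Hopf bifurcations on an
interval when one diffusion rate is sufficiently small and the other exceeds a
threshold. A stable periodic solution was observed there numerically. Their work
suggests three questions. Are the restrictions on the diffusion rates needed? Can
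one prove that stable cycles occur? For which interaction constants can the
growth rates alone cause oscillations? Our first theorem answers all three.

Given a smooth branch of equilibria with parameter $\eta$, we call $\eta_0$ a
\emph{simple Hopf point} if the linearization at $\eta_0$ has algebraically
simple eigenvalues $\pm\ii\omega$ with $\omega>0$, all its other eigenvalues have
negative real part, and the continuation $\lambda(\eta)$ of $\ii\omega$ satisfies
$\Re\lambda'(\eta_0)\ne0$. A local branch of nonstationary periodic solutions
bifurcates at such a point \cite{CR}. The point is \emph{supercritical} if the
first Lyapunov coefficient, recalled in \eqref{eq:lyap}, is negative. In that case
the periodic solutions exist on the side where the equilibrium is unstable, and
they are orbitally asymptotically stable; see \cite{HKW} and
\cite[Section~6.4]{Henry}.

Set
\begin{equation}
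k:=\sqrt{\frac{bc}{ae}},\qquad
f(z,\sigma):=\frac{\ee^{2\sqrt2\sigma}+z^3\ee^{-2\sqrt2\sigma}}
{z(1-z)\sin\sigma},
\label{eq:f}
\end{equation}
and define
\[
k_1:=\min_{0<z<1,\ 0<\sigma<\pi}f(z,\sigma)\approx31.9,\qquad
k_N:=\sqrt{9+6\sqrt3}\approx4.40\quad(N\ge2).
\]

\begin{theorem}[Sharp threshold for Hopf bifurcation]
\label{thm:main}
Let $\Omega\subset\R^N$ and $d,D,a,b,c,e>0$ be arbitrary.
\begin{enumerate}
\item If $k\le k_N$, then for all $r,m$, every positive equilibrium of
\eqref{eq:model} is linearly stable.
\item If $k>k_N$, there are $r_\eta,m_\eta\in C^\infty(\overline\Omega)$, affine
in $\eta\in[0,1]$, and a branch of positive equilibria which loses stability at a
supercritical simple Hopf point $\eta_0\in(0,1)$ as $\eta$ increases. In
particular, for $\eta>\eta_0$ close to $\eta_0$, system \eqref{eq:model} has a
strictly positive, nonstationary, orbitally asymptotically stable classical
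periodic solution. If $N=1$, the positive equilibrium is unique for every $\eta$.
\end{enumerate}
\end{theorem}

In higher dimensions the same constant also governs the global dynamics.

\begin{theorem}[Sharp threshold for uniqueness and global stability]
\label{thm:global}
Let $\Omega\subset\R^N$ and $d,D,a,b,c,e>0$ be arbitrary.
\begin{enumerate}
\item If $bc\le(9+6\sqrt3)ae$, then for all $r,m$, system \eqref{eq:model} has at
most one positive equilibrium. If it exists, it attracts uniformly every solution
with continuous initial data $u_0,v_0\ge0$, $u_0\not\equiv0$, $v_0\not\equiv0$.
\item If $bc>(9+6\sqrt3)ae$ and $N\ge2$, there are
$r,m\in C^\infty(\overline\Omega)$ for which \eqref{eq:model} has at least two
positive equilibria.
\end{enumerate}
\end{theorem}

Our method also applies to the classical problem with a hostile boundary,
\begin{equation}
\left\{
\begin{aligned}
&u_t=d\Delta u+u(r-au-bv),\quad v_t=D\Delta v+v(m+cu-ev)&&\text{in }\Omega,\\
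&u=v=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\label{eq:dirichlet}
\end{equation}
in which $r$ and $m$ are constant too. Existence of positive equilibria was
studied by Blat and Brown \cite{BB} and Dancer \cite{Dancer}. Uniqueness holds on
an interval \cite{LGP93}, and among radial solutions on a ball or annulus
\cite{DLO}. Whether uniqueness and stability hold in general is a long-standing
question; see \cite{HLS} for a statement and \cite{LGMH} for recent work on
uniqueness. Both can fail.

\begin{theorem}[Constant coefficients with a hostile boundary]
\label{thm:dirichlet}
Let $N\ge2$ and $d,D>0$. Each of the following occurs for some smooth bounded
domain $\Omega\subset\R^N$ and some positive constants $a,b,c,e,r,m$.
\begin{enumerate}
\item System \eqref{eq:dirichlet} has two distinct nondegenerate positive
equilibria.
\item As $r$ varies, a branch of positive equilibria of \eqref{eq:dirichlet}
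passes through a simple Hopf point.
\end{enumerate}
\end{theorem}

We do not decide whether the stability in Theorem~\ref{thm:main}(1) is global
when $N=1$ and $k_2<k\le k_1$, nor the direction of the bifurcation in
Theorem~\ref{thm:dirichlet}(2).

We take two ideas from \cite{LouXin}: to prescribe the equilibrium and solve for
the growth rates, and to localize the populations so that finitely many modes
decide stability. Cubic integral estimates were used for competition systems by
He and Ni \cite{HeNi}, and Lyapunov functionals weighted by the equilibrium by
Ni, Shi and Wang \cite{NSW}. For a predator and its prey, the cross terms in the
cubic estimate partly cancel, and this leads to $k_2$. On an interval we weight
the two cubic fluxes by exponentials of the phase lag between the species, and
this leads to $k_1$. The cases of equality suggest the unstable examples, namely
a ring of patches for $N\ge2$ and a chain for $N=1$.

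Section~\ref{sec:prep} normalizes the system and shows how to realize finite
patch models. Section~\ref{sec:below} proves the first parts of
Theorems~\ref{thm:main} and~\ref{thm:global}, and Section~\ref{sec:above} their
second parts. Theorem~\ref{thm:dirichlet} is proved in
Section~\ref{sec:dirichlet}.

\section{Normalization and Realization of Patch Models}
\label{sec:prep}

This section collects the inequalities behind $k_1$ and $k_2$ and the
perturbation results needed for all our examples.

\subsection{The normalized system and two cubic forms}

Let $U,V$ be positive on $\overline\Omega$ with
$\partial_\nu U=\partial_\nu V=0$, and let $\eta>0$. Then $(U/a,\eta V/e)$ is an
equilibrium of \eqref{eq:model} if and only if
\begin{equation}
r=-d\frac{\Delta U}{U}+U+\frac be\eta V,\qquad
m=-D\frac{\Delta V}{V}-\frac caU+\eta V.
\label{eq:rm}
\end{equation}
Put $s:=ke/b$, $u=U(1+p)/a$ and $v=V(\eta+sq)/e$. Then \eqref{eq:model} becomes
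\begin{equation}
\begin{aligned}
U^2p_t&=d\,\nabla\cdot(U^2\nabla p)-U^2(1+p)(Up+kVq),\\
V^2q_t&=D\,\nabla\cdot(V^2\nabla q)-V^2(\eta+sq)(Vq-kUp),
\end{aligned}
\label{eq:pq}
\end{equation}
with Neumann conditions. The stability proofs rest on the forms
\begin{align*}
G(\xi,\psi)&:=|\xi|^3+|\psi|^3+k(|\xi|-|\psi|)\Re(\bar\xi\psi),\\
P_\sigma(\xi,\psi)&:=\ee^{\sqrt2\sigma}(\xi^3+k\xi^2\psi\sin\sigma)
+\ee^{-\sqrt2\sigma}(\psi^3-k\xi\psi^2\sin\sigma).
\end{align*}

\begin{lemma}[The threshold constants]
\label{lem:constants}
\begin{enumerate}
\item[(i)] We have $k_2=\min_{0<z<1}\frac{1+z^3}{z(1-z)}$. If $k\le k_2$, then
$G\ge0$ on $\C^2$, and the zeros of $G$ in $\R^2$ lie on two lines through the
origin.
\item[(ii)] The function $f$ has a unique minimizer $(z_*,\sigma_*)$, and
$\cot\sigma_*>\sqrt2$. If $k\le k_1$, $|\sigma|\le\pi/2$ and $\xi,\psi>0$, then
$P_\sigma(\xi,\psi)\ge0$, and equality forces $|\sigma|=\sigma_*$.
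\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $t=z+1/z>2$, the square of the quotient is $(t+2)(t-1)^2/(t-2)$. Its only
critical point is $t=1+\sqrt3$, where it equals $9+6\sqrt3$. The other claims
follow by homogeneity from
$G\ge|\xi|^3+|\psi|^3-k|\xi||\psi|\bigl||\xi|-|\psi|\bigr|$.

(ii) The function $\log f$ is strictly convex in $(\log z,\sigma)$, and $f$ tends
to infinity at the boundary of its domain. At the unique minimizer, with
$w=z^3\ee^{-4\sqrt2\sigma}$,
\[
\frac{3w}{1+w}=\frac{1-2z}{1-z},\qquad \cot\sigma=2\sqrt2\,\frac{1-w}{1+w}.
\]
Hence $z_*<1/2$, $w<1/8$ and $\cot\sigma_*>\sqrt2$. The last claim follows from
homogeneity, the symmetry $P_{-\sigma}(\xi,\psi)=P_\sigma(\psi,\xi)$, and
\begin{equation}
\ee^{3\sqrt2\sigma}P_\sigma(z\ee^{-2\sqrt2\sigma},1)
=\ee^{2\sqrt2\sigma}+z^3\ee^{-2\sqrt2\sigma}-kz(1-z)\sin\sigma,
\label{eq:P}
\end{equation}
which holds for all $z>0$.
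\end{proof}

\subsection{Persistence of equilibria and Hopf points}

Consider an equation $\cM\dot w=\cL w+\cN(w,w)$, with $\cN$ symmetric and
bilinear, at a simple Hopf point. Let $\phi$ span the kernel of
$\ii\omega\cM-\cL$, and let the functional $\phi^*$ annihilate its range, with
$\langle\phi^*,\cM\phi\rangle=1$. Up to a positive factor, the first Lyapunov
coefficient is
\begin{equation}
\begin{gathered}
\ell_1=2\Re\bigl\langle\phi^*,\cN(\phi,h_0)+\cN(\bar\phi,h_2)\bigr\rangle,\\
h_0=-2\cL^{-1}\cN(\phi,\bar\phi),\qquad
h_2=(2\ii\omega\cM-\cL)^{-1}\cN(\phi,\phi).
\end{gathered}
\label{eq:lyap}
\end{equation}
For $\cM=\mathrm{Id}$ this is the usual formula \cite{HKW}. It is unchanged when
the equation is multiplied on the left by an injective operator.

We shall meet families of two-component systems
\begin{equation}
M_\eps(x)\dot w+\mathcal A_\eps w=F_\eps(x,w,\eta),\qquad\eps\ge0.
\label{eq:abstract}
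\end{equation}
Here $M_\eps$ is a nonnegative diagonal matrix, positive for $\eps>0$. The
function $F_\eps$ is a polynomial of degree at most two in $w$ and at most one in
$\eta$, with bounded coefficients. The operator $\mathcal A_\eps$ is given by a
symmetric coercive form on a closed subspace of $H^1(\Omega)^2$, and $T_\eps$
denotes its solution operator. We read \eqref{eq:abstract} as
$T_\eps M_\eps\dot w=T_\eps F_\eps-w$, and assume the following as $\eps\to0$.
\begin{enumerate}
\item[(P1)] $T_\eps\to T_0$ in the operator norm of $L^2$, and the $T_\eps$ are
uniformly bounded from $L^{N+1}$ to $L^\infty$.
\item[(P2)] $M_\eps$ and the coefficients of $F_\eps$ converge uniformly to those
for $\eps=0$. For bounded $(w,\eta)$, the matrix
$M_\eps^{-1/2}(D_wF_\eps)M_\eps^{-1/2}$ is bounded uniformly in $x$ and $\eps>0$.
\end{enumerate}

\begin{lemma}[Persistence]
\label{lem:persist}
Assume \textup{(P1)} and \textup{(P2)}. Each nondegenerate equilibrium for
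$\eps=0$ continues, for small $\eps$ and nearby $\eta$, to nondegenerate
equilibria that are bounded in $L^\infty$ and converge in $L^2$, uniformly in
$\eta$. If it is hyperbolic, so is its continuation, with the same number of
unstable eigenvalues. A simple Hopf point for $\eps=0$ yields a nearby simple Hopf
point for small $\eps$, which is supercritical if the original one is.
\end{lemma}

\begin{proof}
Let $X=L^{2N+2}(\Omega)^2$. By (P1) and interpolation between $L^2$ and
$L^\infty$, the operators $T_\eps:L^{N+1}(\Omega)^2\to X$ are compact and converge
in norm. Thus $\cM_\eps:=T_\eps M_\eps$ converges in norm on $X$, and
$\mathcal F_\eps(w,\eta):=T_\eps F_\eps(\cdot,w,\eta)-w$ converges with all
derivatives on bounded subsets of $X\times\R$. The implicit function theorem gives
branches of equilibria converging in $X$, in the $C^1$ sense in $\eta$. They are
bounded in $L^\infty$ by (P1).

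Let $\cL_\eps$ be $D_w\mathcal F_\eps$ along the branch. The eigenvalues of the
linearization are, with multiplicities, the reciprocals of the nonzero eigenvalues
of the compact operator $\cL_\eps^{-1}\cM_\eps$. This operator converges in norm
together with its $\eta$-derivative. Hence \cite{Kato} the eigenvalues converge on
bounded sets, with multiplicities, and simple eigenvalues and their right and left
eigenvectors converge in the $C^1$ sense in $\eta$.

No unstable eigenvalue comes from infinity. Indeed, testing the eigenvalue problem
with the conjugate eigenfunction and using (P2) gives $\Re\lambda\le C$ and
$|\Im\lambda|\le C$, with $C$ independent of $\eps$. This proves the claims on
hyperbolicity and on simple Hopf points. Finally, every ingredient of
\eqref{eq:lyap} converges in norm, so $\ell_1$ converges.
\end{proof}

By a family of \emph{patches} we mean finitely many Lipschitz subdomains
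$\Omega_i$ whose closures are pairwise disjoint and contained in $\Omega$. Let
$\mathscr V$ be $H^1(\Omega)$ or $H_0^1(\Omega)$, and let $\mathscr V_0$ consist
of its elements that are constant on each patch. For a positive
$\theta\in C^\infty(\overline\Omega)$, define a symmetric matrix $K_\theta$ by
\[
p\cdot K_\theta p:=\min\Bigl\{\int_\Omega\theta|\nabla\tilde p|^2:
\tilde p\in\mathscr V_0,\ \tilde p=p_i\text{ on }\Omega_i\Bigr\}.
\]

\begin{lemma}[Well-mixed patches]
\label{lem:walls}
Let $0\le U\in C_c^\infty(\Omega)$ be positive exactly on the patches. For
$\eps>0$, let $T_\eps$ be the solution operator of the form
\[
\mathfrak a_\eps(p)=\int_\Omega d\,(U^2/\eps+\theta)|\nabla p|^2+U^2p^2
\]
on $\mathscr V$. Let $T_0$ be that of its restriction to $\mathscr V_0$, which
does not depend on $\eps$. Then \textup{(P1)} holds.
\end{lemma}

\begin{proof}
The forms are uniformly coercive in $H^1$. If $g_\eps\rightharpoonup g$ in $L^2$,
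then $p_\eps=T_\eps g_\eps$ is bounded in $H^1$ and
$\int U^2|\nabla p_\eps|^2=O(\eps)$. Every weak limit point therefore lies in
$\mathscr V_0$, and testing with elements of $\mathscr V_0$ identifies it as
$T_0g$. By Rellich's theorem $p_\eps\to T_0g$ in $L^2$. Since $T_0$ is compact,
this gives convergence in norm.

For $p=T_\eps g$ and $t\ge0$ we have
$\mathfrak a_\eps((\pm p-t)_+)\le\int|g|(\pm p-t)_+$. Stampacchia's truncation
argument \cite{Stampacchia} uses only this inequality and coercivity. As
$N+1>N/2$, it gives the uniform $L^\infty$ bound.
\end{proof}

Suppose that both components of $\mathcal A_\eps$ are of this type, and that each
component of $M_0$ and $F_0$ vanishes off the corresponding patches. Then $T_0M_0$
and $T_0F_0$ take values in the finite-dimensional space of minimizers defining
$K_\theta$. Equilibria, generalized eigenvectors and the vectors $h_0,h_2$ all lie
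in this space. The limit system is thus an ordinary differential equation for the
patch values. It is obtained by integrating the equations over each patch and
replacing the diffusion term by $-dK_\theta p$.

\subsection{Admissible patch models}

The models to be realized are
\begin{equation}
\begin{aligned}
\mu_i\dot p_i&=-(Kp)_i-(1+p_i)\sum_jU_{ij}^2(U_{ij}p_i+kV_{ij}q_j),\\
\nu_j\dot q_j&=-(\eta+sq_j)\Bigl(\gamma_jq_j
+\sum_iV_{ij}^2(V_{ij}q_j-kU_{ij}p_i)\Bigr),
\end{aligned}
\label{eq:patch}
\end{equation}
where $\mu_i,\nu_j>0$ and $\gamma_j,U_{ij},V_{ij}\ge0$. We call \eqref{eq:patch}
\emph{admissible} if there are a family of prey patches $\Omega_i$ and a family of
predator patches $\Omega_j'$ such that $U_{ij}=V_{ij}=0$ whenever
$\Omega_i\cap\Omega_j'=\emptyset$, and one of the following holds.
\begin{itemize}
\item $N\ge2$, $K=0$, and no $\Omega_j'$ is contained in
$\bigcup_i\overline{\Omega_i}$.
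\item $N=1$, there is a single predator patch, which contains every
$\overline{\Omega_i}$, and $p\cdot Kp=\sum_i\kappa_i(p_{i+1}-p_i)^2$ with
$\kappa_i\ge0$. Here $K$ is symmetric and the prey patches are numbered from left
to right.
\end{itemize}

\begin{lemma}[Realization]
\label{lem:realize}
Suppose that the zero solution of an admissible model has a supercritical simple
Hopf point, or is hyperbolic at $\eta=1$ with exactly one unstable eigenvalue.
Then, for any $d,D>0$, the zero solution of \eqref{eq:pq} has the same property
for some positive $U,V\in C^\infty(\overline\Omega)$ that are constant near
$\partial\Omega$.
\end{lemma}

\begin{proof}
Choose nonnegative $\chi_i,\chi_j'\in C_c^\infty(\Omega)$, positive exactly on
$\Omega_i$ and $\Omega_j'$, with $\int\chi_i^2=\mu_i$ and $\int(\chi_j')^2=\nu_j$.
Pick $x_{ij}\in\Omega_i\cap\Omega_j'$ whenever this set is nonempty, and
$x_j\in\Omega_j'\setminus\bigcup_i\overline{\Omega_i}$. Fix
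$0\le\beta\in C_c^\infty(\R^N)$ with $\int\beta^3=1$, and put
$\beta_\delta(x)=\delta^{-2}\beta(\delta^{-5/N}x)$. Then
$\delta\int\beta_\delta^3=1$ and $\int\beta_\delta^2=O(\delta)$. For small
$\delta>0$, set
\begin{align*}
U_0&=\sum_i\chi_i+\sum_{i,j}U_{ij}\beta_\delta(\cdot-x_{ij}),\\
V_0&=\sum_j\chi_j'+\sum_{i,j}V_{ij}\beta_\delta(\cdot-x_{ij})
+\sum_j\gamma_j^{1/3}\beta_\delta(\cdot-x_j).
\end{align*}
Let $\theta_1,\theta_2$ be smooth, positive, and constant near $\partial\Omega$.
Put $U_\eps=(U_0^2+\eps\theta_1)^{1/2}$ and $V_\eps=(V_0^2+\eps\theta_2)^{1/2}$.
With $(U,V)=\eps\delta(U_\eps,V_\eps)$ and the time variable $\eps t$, system
\eqref{eq:pq} reads
\begin{align*}
U_\eps^2\dot p&=d\,\nabla\cdot\bigl((U_0^2/\eps+\theta_1)\nabla p\bigr)
-\delta U_\eps^2(1+p)(U_\eps p+kV_\eps q),\\
V_\eps^2\dot q&=D\,\nabla\cdot\bigl((V_0^2/\eps+\theta_2)\nabla q\bigr)
-\delta V_\eps^2(\eta+sq)(V_\eps q-kU_\eps p).
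\end{align*}
After adding $U_0^2p$ and $V_0^2q$, respectively, to both sides, this has the form
\eqref{eq:abstract}. Condition (P2) is immediate, and (P1) is
Lemma~\ref{lem:walls}.

The limit equation has diffusion matrices $dK_{\theta_1}$ and $DK_{\theta_2}$. Its
other coefficients are $\int_{\Omega_i}U_0^2$, $\int_{\Omega_j'}V_0^2$, and
\[
\delta\int_{\Omega_i}U_0^3,\qquad
\delta\int_{\Omega_i\cap\Omega_j'}U_0^2V_0,\qquad
\delta\int_{\Omega_i\cap\Omega_j'}U_0V_0^2,\qquad
\delta\int_{\Omega_j'}V_0^3.
\]
As $\delta\to0$, these tend to the corresponding coefficients of \eqref{eq:patch}.
Small constants $\theta_1,\theta_2$ make the diffusion matrices small. If $N=1$,
then $p\cdot K_{\theta_1}p=\sum_i(p_{i+1}-p_i)^2/\int_{J_i}\theta_1^{-1}$, where
$J_i$ is the gap between $\Omega_i$ and $\Omega_{i+1}$. In this case we choose
$\theta_1$ so that $dK_{\theta_1}$ is close to $K$.

The two properties in the statement are open conditions on the coefficients of an
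ordinary differential equation. We can therefore fix $\delta,\theta_1,\theta_2$ so
that the limit equation has the required property, and then apply
Lemma~\ref{lem:persist}.
\end{proof}

\section{Proof of Stability up to the Threshold}
\label{sec:below}

In this section, $(u^*,v^*)$ is any positive equilibrium of \eqref{eq:model}. We
use \eqref{eq:pq} with $U=au^*$, $V=ev^*$ and $\eta=1$. The eigenvalue problem is
\begin{equation}
\begin{aligned}
d\,\nabla\cdot(U^2\nabla p)&=U^2(\lambda p+Up+kVq),\\
D\,\nabla\cdot(V^2\nabla q)&=V^2(\lambda q+Vq-kUp),
\end{aligned}
\label{eq:eigen}
\end{equation}
with Neumann conditions. To prove linear stability, it suffices to show that
\begin{equation}
\text{every solution of \eqref{eq:eigen} with $\Re\lambda\ge0$ is constant.}
\label{eq:goal}
\end{equation}
Indeed, both brackets in \eqref{eq:eigen} then vanish. Multiplying them by
$\bar p/V$ and $\bar q/U$ and adding real parts gives
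$(U/V)|p|^2+(V/U)|q|^2\le0$, so $p=q=0$.

\subsection{Cubic estimates in any dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) for $N\ge2$]
Test \eqref{eq:eigen} with $|p|\bar p$ and $|q|\bar q$, and add real parts. Since
$\Re\bigl(\nabla p\cdot\nabla(|p|\bar p)\bigr)\ge|p||\nabla p|^2$, we obtain, for
$\Re\lambda\ge0$,
\[
\int_\Omega dU^2|p||\nabla p|^2+DV^2|q||\nabla q|^2+G(Up,Vq)\le0 .
\]
Lemma~\ref{lem:constants}(i) now gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}(1)]
Comparison with logistic equations bounds first $u$ and then $v$. For $t\ge1$ the
solution is positive. By parabolic estimates it is precompact and uniformly
continuous in $t$, with values in $C^1(\overline\Omega)^2$. For $y>-1/s$, let
\[
\Phi_s(y)=\int_0^y\frac{\tau|\tau|}{1+s\tau}\,\mathrm d\tau,\qquad\text{so that}
\qquad\Phi_s''(y)=\frac{|y|(2+sy)}{(1+sy)^2}\ge\frac{|y|}{1+sy}.
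\]
Set $\mathcal E=\int_\Omega U^2\Phi_1(p)+V^2\Phi_s(q)\ge0$. By \eqref{eq:pq} and
the upper bounds on $p,q$, there is $c_1>0$ such that
\[
\frac{\mathrm d\mathcal E}{\mathrm dt}\le
-\int_\Omega c_1\bigl(|p||\nabla p|^2+|q||\nabla q|^2\bigr)+G(Up,Vq).
\]
The integral is nonnegative, integrable in $t$ and uniformly continuous in $t$, so
it tends to zero. Hence every point of the $\omega$-limit set is a pair of
constants $(p,q)$ with $G(Up,Vq)\equiv0$.

Since $\Phi_s(y)\to\infty$ as $y\downarrow-1/s$ and $\mathcal E$ is bounded, these
constants satisfy $1+p>0$ and $1+sq>0$. Therefore $\mathcal E$ has the same value
at all of them. By Lemma~\ref{lem:constants}(i) they lie on four rays from the
origin, and $\mathcal E$ is strictly increasing along each ray. The $\omega$-limit
set is thus finite. Being connected and invariant, it is a single constant
equilibrium. This equilibrium satisfies $Up+kVq=Vq-kUp=0$, so $p=q=0$. Uniqueness
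follows from attractivity.
\end{proof}

\subsection{A phase-weighted flux on an interval}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) for $N=1$]
We may take $\Omega=(0,1)$. Let $(p,q)\not\equiv0$ solve \eqref{eq:eigen} with
$\Re\lambda\ge0$, and define
\[
g_1=dU^2|p|\Re(\bar pp'),\qquad g_2=DV^2|q|\Re(\bar qq').
\]
Where $pq\ne0$, define $\sigma\in[-\pi/2,\pi/2]$ by
$\Re(\bar pq)=|p||q|\sin\sigma$. Elsewhere put $\sigma=0$. Set
\[
S=S_1+S_2,\qquad S_1=\ee^{\sqrt2\sigma}g_1,\qquad S_2=\ee^{-\sqrt2\sigma}g_2.
\]
The boundary conditions give $S(0)=S(1)=0$.

\emph{Step 1: a differential inequality.} On an interval where $pq\ne0$, write
$p=|p|\ee^{\ii\vartheta_1}$, $q=|q|\ee^{\ii\vartheta_2}$, $\xi=U|p|$ and
$\psi=V|q|$. Then \eqref{eq:eigen} gives
\begin{equation}
g_1'\ge I_1+\xi^3+k\xi^2\psi\sin\sigma,\qquad
g_2'\ge I_2+\psi^3-k\xi\psi^2\sin\sigma,
\label{eq:flux}
\end{equation}
where
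\[
I_1=dU^2|p|\bigl(2(|p|')^2+|p|^2(\vartheta_1')^2\bigr),\qquad
I_2=DV^2|q|\bigl(2(|q|')^2+|q|^2(\vartheta_2')^2\bigr).
\]
Since $g_1=dU^2|p|^2|p|'$, and similarly for $g_2$, the arithmetic--geometric mean
inequality yields $I_l\ge2\sqrt2\,|\vartheta_l'||g_l|$ for $l=1,2$.

The function $\sigma=\arcsin\cos(\vartheta_2-\vartheta_1)$ is locally Lipschitz,
with $|\sigma'|\le|\vartheta_1'|+|\vartheta_2'|$. Moreover
$|S_1-S_2|\le2|S_l|+|S|$ for both values of $l$. Hence, almost everywhere,
\begin{equation}
\begin{aligned}
S'&\ge P_\sigma(\xi,\psi)+\sqrt2\,\sigma'(S_1-S_2)
+2\sqrt2\sum_{l=1}^2|\vartheta_l'||S_l|\\
&\ge P_\sigma(\xi,\psi)-\sqrt2\bigl(|\vartheta_1'|+|\vartheta_2'|\bigr)|S|.
\end{aligned}
\label{eq:S}
\end{equation}

\emph{Step 2: behavior to the right of a zero of $S$.} Let $x_0\in[0,1)$ and
$S(x_0)=0$. We claim that $S(x_0+h)\ge0$ for small $h>0$, with strict inequality
if $p(x_0)q(x_0)=0$.

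If $p(x_0)q(x_0)\ne0$, this follows from \eqref{eq:S},
Lemma~\ref{lem:constants}(ii) and Gronwall's inequality. If
$p(x_0)=0\ne q(x_0)$, then $g_1(x_0+h)=O(h^2)$ and $g_2(x_0)=0$, while
\eqref{eq:eigen} gives $g_2'(x_0)\ge V^3|q|^3(x_0)>0$. As $\sigma$ is bounded,
$S(x_0+h)>0$. The case $q(x_0)=0\ne p(x_0)$ is the same. Finally, if
$p(x_0)=q(x_0)=0$, then $(p',q')(x_0)\ne0$ by uniqueness for the initial value
problem. The claim then follows from
\[
g_1(x_0+h)=dU^2|p'|^3(x_0)\,h^2+o(h^2),\qquad
g_2(x_0+h)=DV^2|q'|^3(x_0)\,h^2+o(h^2).
\]

\emph{Step 3: conclusion.} The sets $\{S>0\}$ and $\{S<0\}$ are open. This is
clear where $pq\ne0$. At a zero of $pq$, it holds because $g_1,g_2$ are
continuous, one of them vanishes there, and $\sigma$ is bounded. So $S$ would
vanish at the left endpoint of any component of $\{S<0\}$, contrary to Step~2.
Thus $S\ge0$. The reflection $x\mapsto1-x$ preserves the form of \eqref{eq:eigen}
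and reverses the sign of $S$. Therefore $S\equiv0$.

By Step~2, $pq\ne0$ on $[0,1)$, and \eqref{eq:S} gives
$P_\sigma(\xi,\psi)\equiv0$. By Lemma~\ref{lem:constants}(ii) and continuity,
$\sigma$ is constant. Then \eqref{eq:flux} gives
$0=S'\ge\ee^{\sqrt2\sigma}I_1+\ee^{-\sqrt2\sigma}I_2$. Hence $p'=q'=0$, which is
\eqref{eq:goal}.
\end{proof}

\section{Proof of Bifurcation above the Threshold}
\label{sec:above}

We first find admissible models with a simple Hopf point, separately for $N=1$ and
$N\ge2$. We then make this point supercritical by adding one prey patch.

\subsection{A chain of prey patches}

\begin{lemma}[Hopf point on an interval]
\label{lem:chain}
If $N=1$ and $k>k_1$, the zero solution of some admissible model has a simple Hopf
point.
\end{lemma}

\begin{proof}
Take prey patches $0,\dots,n$ and drop the predator index. All $\kappa_j$ will be
positive, and $U_j,V_j$ will be positive for $j=0,n$ and zero otherwise. Put
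$\mathsf M=\diag(\mu_j)$, $\mathsf A=K+\diag(U_j^3)$, $E_0=V_0^3+V_n^3$,
$E=E_0+\gamma$, and
\[
g(\lambda)=k^2\,(U_jV_j^2)_j\cdot(\lambda\mathsf M+\mathsf A)^{-1}(U_j^2V_j)_j .
\]
The matrix $\mathsf A$ is positive definite and irreducible, with nonpositive
off-diagonal entries. Hence $\mathsf A^{-1}$ has positive entries, $g(0)>0$, and
\[
g(\lambda)=\sum_l\frac{\beta_l}{\lambda+\alpha_l}
\]
is a nonempty sum with distinct $\alpha_l>0$ and real $\beta_l\ne0$. By the Schur
determinant formula, the eigenvalues of the linearization in $\Re\lambda\ge0$ are,
with multiplicities, the roots there of
\begin{equation}
\nu\lambda/\eta+E+g(\lambda)=0.
\label{eq:char}
\end{equation}
In particular zero is never an eigenvalue. The pair $(E,\nu)$ may be chosen freely
in $\mathcal Q=(E_0,\infty)\times(0,\infty)$.

\emph{Step 1: an imaginary eigenvalue.} Let $\sigma=\sigma_*$,
$L=\ee^{\sqrt2\sigma}$, $\xi=z_*/L^2$, and
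\[
\Gamma_0=\xi^3+k\xi^2\sin\sigma,\qquad\Gamma_1=k\xi\sin\sigma-1.
\]
By \eqref{eq:P}, the hypothesis $k>k_1$ means that $\Gamma_1>L^2\Gamma_0$. For
large $n$, set
\[
\rho=\ee^{(\sqrt2+2\ii)\sigma/n},\qquad
t=\frac{\Re(1-\rho^{-1})}{\Re(\rho-1)}=1+\frac{\sqrt2\sigma}{n}+O(n^{-2}),
\]
so that $t>1$ and $t^n\to L$. Define $\tau>0$ by $\tau^3=\Gamma_0t^n/\Gamma_1$,
and choose
\[
\kappa_j=\frac{\Gamma_0t^j}{\Re(\rho-1)}\quad(0\le j<n),\qquad
(U_0,V_0)=(\xi,1),\qquad(U_n,V_n)=\tau(1,L\xi).
\]
We seek an eigenvector for $\lambda=\ii$ with $q=1$ and
$p_j=\ii\ee^{-\ii\sigma}\rho^j$. Thus $p_0=\sin\sigma+\ii\cos\sigma$ and
$p_n=L(-\sin\sigma+\ii\cos\sigma)$. After division by $p_j$, the prey equations are
\begin{align*}
\ii\mu_0&=\kappa_0(\rho-1)-\Gamma_0+\ii k\xi^2\cos\sigma,\\
\ii\mu_j&=\kappa_j(\rho-1)-\kappa_{j-1}(1-\rho^{-1}),\qquad0<j<n,\\
\ii\mu_n&=-\kappa_{n-1}(1-\rho^{-1})+\tau^3(\Gamma_1+\ii k\xi\cos\sigma).
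\end{align*}
By our choices the right-hand sides are purely imaginary, and we use these
equations to define the $\mu_j$. Clearly $\mu_0>0$. For $0<j<n$ we have $\mu_j>0$
because $t>1$ and $|\rho|>1$. Finally,
\[
\mu_n=\Gamma_0t^n\Bigl(\frac{k\xi\cos\sigma}{\Gamma_1}-\sqrt2+o(1)\Bigr)>0,
\]
since $k\xi\cos\sigma/\Gamma_1>\cot\sigma>\sqrt2$.

At $\eta=1$, the predator equation is
$E+\ii\nu=k\xi p_0+k\tau^3L^2\xi^2p_n$. It gives $\nu>0$ and
\[
E-E_0=\Gamma_1-\tau^3L^3\Gamma_0\longrightarrow
\frac{\Gamma_1^2-L^4\Gamma_0^2}{\Gamma_1}>0\qquad(n\to\infty).
\]
Fix $n$ large. Then $\lambda=\ii$ solves \eqref{eq:char} for $\eta=1$ and some
$(E,\nu)\in\mathcal Q$.

\emph{Step 2: a simple crossing.} Keep the prey data fixed and let $\eta=1$. For
$\omega>0$, the number $\ii\omega$ solves \eqref{eq:char} if and only if
$(E,\nu)=(X,Y)(\omega^2)$, where
\[
X(y)=-\sum_l\frac{\alpha_l\beta_l}{y+\alpha_l^2},\qquad
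Y(y)=\sum_l\frac{\beta_l}{y+\alpha_l^2}.
\]
We claim that only finitely many points of this curve have more than one
preimage. By L\"uroth's theorem, the field $\C(X,Y)$ equals $\C(R)$ for some
rational function $R$. Every $y\in\C\cup\{\infty\}$ with $R(y)=R(-\alpha_1^2)$ is
a pole of $Y$ at which $X/Y=-\alpha_1$, so $y=-\alpha_1^2$. As this pole is
simple, $R$ is unramified there. Hence $R$ has degree one, and $y$ is a rational
function of $X$ and $Y$. The claim follows.

Let $Z$ be the finite set formed by these multiple points and by the images of the
zeros of $X'$. Let $\mathcal S\subset\mathcal Q$ be the open set on which the zero
solution is linearly stable. It contains all points with
$E>\sup_{\Re\lambda\ge0}|g(\lambda)|$. By Step~1, $\mathcal Q\setminus\mathcal S$
contains an arc of the curve. Since $\mathcal Q\setminus Z$ is connected, it
contains a boundary point $(E,\nu)$ of $\mathcal S$.

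At this point the spectrum lies in $\Re\lambda\le0$ and meets the imaginary axis
in exactly one pair $\pm\ii\omega$. Moreover
$\Im g'(\ii\omega)=2\omega X'(\omega^2)\ne0$. So the root $\ii\omega$ of
\eqref{eq:char} is simple, and its $\eta$-derivative
$\ii\omega\nu/(\nu+g'(\ii\omega))$ has nonzero real part.
\end{proof}

\subsection{A ring of alternating patches}

\begin{lemma}[Instability in higher dimensions]
\label{lem:ring}
Let $N\ge2$ and $k>k_2$. The zero solution of some admissible model has a simple
Hopf point. That of another is hyperbolic at $\eta=1$, with exactly one unstable
eigenvalue.
\end{lemma}

\begin{proof}
Let $n\ge2$ and $j\in\mathbb Z/n\mathbb Z$. Take as patches thin neighborhoods of
arcs of a small circle in $\Omega$, arranged so that $\Omega_j'$ bridges the gap
between $\Omega_j$ and $\Omega_{j+1}$. For $0<z<1$, let
\[
(U_{jj},V_{jj})=(1,z),\qquad(U_{j+1,j},V_{j+1,j})=(z,1),\qquad\mu_j=\nu_j=1+z^3,
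\]
and let all other data vanish. With $\beta=kz/(1+z^3)$, the linearization is
\[
\dot p_j=-p_j-\beta(q_j+zq_{j-1}),\qquad
\dot q_j=\eta\bigl(-q_j+\beta(zp_j+p_{j+1})\bigr).
\]
The Fourier mode $\zeta^j$, where $\zeta=-\ee^{2\ii\varphi}$ and $\zeta^n=1$, gives
\begin{equation}
(\lambda+1)(\lambda/\eta+1)=\beta^2(\ee^{\ii\varphi}-z\ee^{-\ii\varphi})^2.
\label{eq:ring}
\end{equation}
At $\eta=1$, the eigenvalues are therefore the $2n$ distinct numbers
\[
\lambda=-1+\beta\bigl((1-z)\cos\varphi+\ii(1+z)\sin\varphi\bigr),\qquad
\ee^{2\ii n\varphi}=(-1)^n.
\]
By Lemma~\ref{lem:constants}(i), $\beta(1-z)>1$ for some $z$. Taking $n=2$ proves
the second claim.

For the first, take $n$ odd with $k\cos\frac{\pi}{2n}>k_2$. The rightmost
eigenvalues are the nonreal pair with $\varphi=\pm\frac\pi{2n}$. Their real part
has the sign of $k\cos\frac\pi{2n}\,z(1-z)-1-z^3$. This strictly concave function
is negative at $z=0,1$ and positive somewhere between, so it has a simple zero
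$z_0$. By the implicit function theorem, for each $\eta_0$ near $1$ there is $z$
near $z_0$ for which the pair is $\pm\ii\omega$, while the other eigenvalues remain
stable. Differentiating \eqref{eq:ring} with $z$ fixed gives
\[
\lambda'(\eta)=\frac{\lambda(\lambda+1)}{\eta(2\lambda+1+\eta)},\qquad
\Re\lambda'(\eta_0)=\frac{\omega^2(1-\eta_0)}{\eta_0|1+\eta_0+2\ii\omega|^2}.
\]
It suffices to choose $\eta_0\ne1$.
\end{proof}

\subsection{Stable periodic solutions and multiple equilibria}

\begin{lemma}[Control of the Lyapunov coefficient]
\label{lem:super}
If the zero solution of an admissible model has a simple Hopf point, then that of
some admissible model, with the same $k$ and $s$, has a supercritical one.
\end{lemma}

\begin{proof}
Solve \eqref{eq:patch} for the time derivatives, so that $\cM=\mathrm{Id}$. The
predator rows of $\cL$ are proportional to $\eta$, and the others do not depend on
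it. Hence
\[
\lambda'(\eta_0)=\frac{\ii\omega}{\eta_0}\sum_j\pi_j,\qquad
\pi_j:=\phi^*_{q_j}\phi_{q_j}.
\]
By transversality, $\pi_j\notin\R$ for some $j$, which we fix. As $\alpha$ runs
over $(0,\infty)$, the argument of
\[
J(\alpha):=\frac{(\alpha+\ii\omega)(\alpha+2\ii\omega)}{\ii\omega}
=3\alpha+\ii\,\frac{2\omega^2-\alpha^2}{\omega}
\]
takes every value in $(-\pi/2,\pi/2)$. So we can fix $\alpha>0$ with
$\Re(\pi_j/J(\alpha))<0$.

Add a small prey patch, with index $\circ$, inside $\Omega_j'$. If $N=1$, place it
to the right of the others and let the new $\kappa$ be zero. The enlarged model is
admissible. For $y,\Lambda>0$, take $V_{\circ j}=y$, $U_{\circ j}=y/\Lambda$ and
$\mu_\circ=U_{\circ j}^3/\alpha$, and write $p_\circ=\Lambda\xi$. The new equation is
\[
\dot\xi=-\alpha(1+\Lambda\xi)(\xi+kq_j),
\]
and the equation for $\nu_j\dot q_j$ gains the term $y^3(\eta+sq_j)(k\xi-q_j)$. In
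these variables the linearization does not depend on $\Lambda$. At $y=0$ it is
block triangular, with the additional eigenvalue $-\alpha$. Hence for small $y$
there is a simple Hopf point, independent of $\Lambda$. We keep the notation
$\eta_0,\omega,\cL,\phi,\phi^*$ for the enlarged model; these depend continuously
on $y\ge0$.

The nonlinearity has the form $\cN_0+\Lambda\cN_1$. Writing $\mathbf e$ for the
unit vector in the $\xi$-direction,
\[
2\cN_1(w,\tilde w)=\bigl(w_\xi(\cL\tilde w)_\xi+\tilde w_\xi(\cL w)_\xi\bigr)\mathbf e .
\]
Thus $\ell_1$ is a quadratic polynomial in $\Lambda$, whose leading coefficient is
\eqref{eq:lyap} evaluated with $\cN_1$. We compute this coefficient. We have
$\cN_1(\phi,\bar\phi)=0$ and $\cN_1(\phi,\phi)=\ii\omega\phi_\xi^2\mathbf e$. Also
$\cL\mathbf e\to-\alpha\mathbf e$ as $y\to0$. Therefore $h_0=0$,
\[
h_2=\frac{\ii\omega\phi_\xi^2}{\alpha+2\ii\omega}\mathbf e+o(1),\qquad
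2\cN_1(\bar\phi,h_2)=\Bigl(-\ii\omega\frac{\alpha+\ii\omega}{\alpha+2\ii\omega}
|\phi_\xi|^2\phi_\xi+o(1)\Bigr)\mathbf e .
\]
The $\xi$-components of the two eigenvector equations give
\[
\phi_\xi=-\frac{\alpha k\,\phi_{q_j}}{\alpha+\ii\omega},\qquad
\phi^*_\xi=\frac{\eta_0ky^3\,\phi^*_{q_j}}{\nu_j(\alpha+\ii\omega)}.
\]
In particular $\phi_\xi$ stays away from zero, and the leading coefficient equals
\[
\frac{\eta_0\alpha k^2y^3|\phi_\xi|^2}{\nu_j}
\Bigl(\Re\frac{\pi_j}{J(\alpha)}+o(1)\Bigr).
\]
Fix $y>0$ so small that this is negative. Then $\ell_1<0$ for large $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Apply Lemma~\ref{lem:chain} or Lemma~\ref{lem:ring}, then Lemma~\ref{lem:super},
and then Lemma~\ref{lem:realize}. We obtain smooth positive $U,V$ for which the
zero solution of \eqref{eq:pq} has a supercritical simple Hopf point $\eta_0>0$.
The growth rates \eqref{eq:rm} are smooth and affine in $\eta$, and the
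corresponding equilibria $(U/a,\eta V/e)$ are strictly positive. The bifurcating
periodic solutions are uniformly close to them, hence strictly positive, and they
are classical by parabolic regularity. Finally, reparametrize a short interval
around $\eta_0$ affinely by $[0,1]$, oriented so that $\Re\lambda'>0$. Uniqueness
for $N=1$ is \cite[Theorem~4.1]{LGP98}.
\end{proof}

\begin{remark}
Replacing $(b,c)$ by $(b/\Lambda,\Lambda c)$ changes neither $k$ nor the
linearization of \eqref{eq:pq}. By \eqref{eq:rm}, it makes $m<0$ everywhere if
$\Lambda$ is large, and $r>0$ everywhere if $\Lambda$ is small. So for all
$\Omega,d,D$, simple Hopf points also occur under either of these sign conditions,
for suitable constants $a,b,c,e$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:global}(2)]
Let $\eta=1$. By Lemmas~\ref{lem:ring} and~\ref{lem:realize}, there are $U,V$ for
which the zero solution of \eqref{eq:pq} is hyperbolic with exactly one unstable
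eigenvalue. Consider \eqref{eq:pq} with the profiles $(1-t)(1,1)+t(U,V)$,
$0\le t\le1$. For $t=0$ the zero solution is linearly stable, as one sees by
testing \eqref{eq:eigen} with $(\bar p,\bar q)$.

Write the stationary problem as a compact fixed point equation in
$C(\overline\Omega)^2$, by inverting the identity minus the diffusion operator.
The Leray--Schauder index of a nondegenerate equilibrium is $(-1)^n$, where $n$
counts its positive eigenvalues. The index of zero is thus $1$ at $t=0$ and $-1$
at $t=1$. By homotopy invariance, each sufficiently small sphere about zero
contains a stationary solution for some $t$. If the radius is less than
$\min\{1,1/s\}$, this gives a second positive equilibrium of \eqref{eq:model},
with $r,m$ defined by \eqref{eq:rm} from the profiles at that $t$.
\end{proof}

\section{Proof for Constant Coefficients}
\label{sec:dirichlet}

In this section we prove Theorem~\ref{thm:dirichlet}. Many small holes in a domain
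act as a potential, as in the work of Cioranescu and Murat \cite{CM}. Both species
see the same potential, so we need a patch model with a common matrix $H$:
\begin{equation}
\begin{aligned}
\dot u_i&=d\bigl[(Hu)_i+(1+\delta^4\eta)u_i-\rho_iu_i(\delta u_i+v_i)\bigr],\\
\dot v_i&=D\bigl[(Hv)_i+\rho_iv_i(\delta c_0u_i-\delta^5v_i)\bigr].
\end{aligned}
\label{eq:rooms}
\end{equation}
Here $i$ runs over the vertices of a cycle, and $\delta,c_0,\rho_i>0$. The matrix
$H$ is symmetric, and its off-diagonal entries are positive on the edges of the
cycle and zero elsewhere. The examples below reduce to cycles of mutual
inhibition, of the kind familiar from the toggle switch \cite{GCC} and the
repressilator \cite{EL}.

\begin{lemma}[Patch models with a common matrix]
\label{lem:rooms}
Let $d,D>0$. Some system \eqref{eq:rooms} has two distinct nondegenerate positive
equilibria. Another has a branch of positive equilibria with a simple Hopf point.
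\end{lemma}

\begin{proof}
Label the vertices $R_1,A_1,B_1,\dots,R_n,A_n,B_n$ in cyclic order, with indices
modulo $n$. Given $a_l>0$ and $h_l\in\R$, take
$H_{R_lA_l}=H_{A_lB_l}=\delta^2$ and $H_{B_lR_{l+1}}=\delta^3$. Choose the
remaining data, and scale the unknowns, as follows:
\[
\begin{array}{c|cccc}
i&H_{ii}&\rho_i&u_i&v_i\\ \hline
R_l&-1-\delta^4h_l&\delta^3a_l&z_l&\delta^3\psi_l\\
A_l&-1&\delta^{-2}&\delta^2x_l&\delta^2\xi_l\\
B_l&-\delta^4(1+c_0)&1&\delta^3y_l&Q_l
\end{array}
\]
In the time variable $\delta^4t$, and up to polynomial terms divisible by $\delta$
on the right-hand sides, \eqref{eq:rooms} becomes
\begin{align*}
\dot z_l&=d\bigl[(\eta-h_l)z_l+x_l-a_lz_l^2\bigr],&
\dot Q_l&=D\bigl[\xi_l-(1+c_0)Q_l+c_0Q_ly_l\bigr],\\
\delta^4\dot x_l&=d(z_l-\xi_lx_l),&
\delta^4\dot\xi_l&=D(Q_l-\xi_l),\\
\delta^4\dot y_l&=d\bigl(z_{l+1}-(Q_l-1)y_l\bigr),&
\delta^4\dot\psi_l&=D(Q_{l-1}-\psi_l).
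\end{align*}
Let $z_l>0$ and $Q_l>1$. At $\delta=0$, the last four equations determine positive
values of $x,y,\xi,\psi$. Their Jacobian in these variables is triangular with
negative diagonal. Eliminating them leaves
\begin{equation}
\dot z_l=dz_l\Bigl(\eta-h_l+\frac1{Q_l}-a_lz_l\Bigr),\qquad
\dot Q_l=Dc_0Q_l\Bigl(\frac{z_{l+1}}{Q_l-1}-1\Bigr).
\label{eq:slow}
\end{equation}

A nondegenerate equilibrium of \eqref{eq:slow} in this region continues smoothly
in $(\delta,\eta)$. Let $J(\delta,\eta)$ be the Jacobian of the right-hand sides of
the full scaled system there. The function
$\det(\lambda\diag(I_{2n},\delta^4I_{4n})-J)$ is smooth in $(\lambda,\delta,\eta)$.
At $\delta=0$ it is a nonzero multiple of the characteristic polynomial of
\eqref{eq:slow}. Hence $2n$ eigenvalues converge to those of \eqref{eq:slow}, the
simple ones in the $C^1$ sense in $\eta$. The other $4n$, multiplied by
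$\delta^4$, converge to the negative diagonal entries above. So it suffices to
prove both claims for \eqref{eq:slow}, whose equilibria satisfy $Q_l=1+z_{l+1}$.

Take $n=2$, $\eta=0$, $c_0=1$, $(a_1,h_1)=(\frac14,0)$ and
$(a_2,h_2)=(\frac1{12},\frac14)$. The equilibrium equations
\[
\frac1{1+z_2}=\frac{z_1}4,\qquad\frac1{1+z_1}=\frac14+\frac{z_2}{12}
\]
have the solutions $(1,3)$ and $(2,1)$. Their Jacobian determinant
$\frac1{48}-(1+z_1)^{-2}(1+z_2)^{-2}$ vanishes at neither.

Next take $n=3$, $a_l=\frac3{16}$, $h_l=\frac5{16}$ and $c_0=\frac{3d}{32D}$.
There are equilibria $z_l=z$, $Q_l=1+z$ for
$\eta=\frac5{16}+\frac{3z}{16}-\frac1{1+z}$. As $\mathrm d\eta/\mathrm dz>0$, we
may use $z$ as the parameter. With $\alpha_1=3dz/16$ and $\alpha_2=Dc_0(1+z)/z$,
the eigenvalues solve
\[
\Bigl(\frac\lambda{\alpha_1}+1\Bigr)\Bigl(\frac\lambda{\alpha_2}+1\Bigr)
=-\frac{16\zeta}{3(1+z)^2},\qquad\zeta^3=1.
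\]
At $z=1$ we have $\alpha_1=\alpha_2$, and $\lambda/\alpha_1$ takes the values
$\pm\ii/\sqrt3$, $-1\pm2\ii/\sqrt3$ and $-2\pm\ii/\sqrt3$. For the imaginary pair,
logarithmic differentiation gives $\Re\partial_z\lambda=-\alpha_1/2\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
Fix either system from Lemma~\ref{lem:rooms}, and let $\cO$ be the unit ball of
$\R^N$.

\emph{Step 1: a common potential.} Take as patches $\Omega_i$ small balls centered
in cyclic order on a circle in $\cO$. By rescaling a fixed radial function, choose
smooth $\chi_i\ge0$, positive exactly on $\Omega_i$, with $\int\chi_i^2=1$ and
$\int\chi_i^3=\Lambda\rho_i$. The radii are small if the constant $\Lambda$ is
large. Let $U=\sum_i\chi_i$, and define $K_\theta$ using
$\mathscr V=H_0^1(\cO)$.

Choose $0\le\beta_i\in C_c^\infty(\cO)$ with pairwise disjoint supports, such that
$\{\beta_i>0\}$ is connected and meets $\Omega_i$ and $\Omega_{i+1}$, while
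$\operatorname{supp}\beta_i$ meets the closure of no other patch. Let
$\theta=\theta_0+\sum_it_i\beta_i$ with positive constants $\theta_0,t_i$. As
$\theta_0\downarrow0$,
\[
p\cdot K_\theta p\ \downarrow\ \inf_{\tilde p}\sum_it_i\int\beta_i|\nabla\tilde p|^2
=\sum_it_iC_i(p_{i+1}-p_i)^2 .
\]
The infimum splits because the supports are disjoint, and $C_i>0$ by
connectedness. Take $t_i=H_{i,i+1}/C_i$. For suitable constants $g_i$ and small
$\theta_0$, the matrix $\widetilde H=\diag(g_i)-K_\theta$ is so close to $H$ that
the conclusion of Lemma~\ref{lem:rooms} holds with $\widetilde H$ in place of $H$.

Let $g\in C^\infty(\overline\cO)$ equal $g_i$ on $\Omega_i$. Put
$U_\eps=(U^2+\eps\theta)^{1/2}$ and $W=\Delta U_\eps/U_\eps-\eps g$, and consider
\begin{equation}
\begin{aligned}
u_t&=d\bigl[\Delta u-Wu+u\bigl(\eps(1+\delta^4\eta)-\delta u-v\bigr)\bigr],\\
v_t&=D\bigl[\Delta v-Wv+v(\delta c_0u-\delta^5v)\bigr]
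\end{aligned}
\label{eq:potential}
\end{equation}
in $\cO$, with Dirichlet conditions. With $(u,v)=\eps\Lambda^{-1}U_\eps(p,q)$ and
the time variable $\eps t$, the first equation becomes
\[
d^{-1}U_\eps^2\dot p=\nabla\cdot\bigl((U^2/\eps+\theta)\nabla p\bigr)
+(g+1+\delta^4\eta)U_\eps^2p-\Lambda^{-1}U_\eps^3p(\delta p+q).
\]
The second transforms in the same way. As in the proof of
Lemma~\ref{lem:realize}, conditions (P1) and (P2) hold, and the limit system is
\eqref{eq:rooms} with $\widetilde H$. By Lemma~\ref{lem:persist}, for small $\eps$
system \eqref{eq:potential} inherits the two nondegenerate equilibria, or the
simple Hopf point.

These equilibria are positive. Indeed, each component $p_\eps$ solves
$-\nabla\cdot((U^2/\eps+\theta)\nabla p_\eps)=f_\eps p_\eps$ with $f_\eps$
uniformly bounded. Its $L^2$ limit is positive in $\cO$ by the maximum principle,
so $|\{p_\eps<0\}|\to0$. Testing with the negative part $p_\eps^-$ and using the
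Faber--Krahn inequality gives
\begin{equation}
\|\nabla p_\eps^-\|_2^2\le C\|p_\eps^-\|_2^2
\le C'|\{p_\eps<0\}|^{2/N}\|\nabla p_\eps^-\|_2^2 .
\label{eq:positive}
\end{equation}
Hence $p_\eps\ge0$ for small $\eps$, and $p_\eps>0$ by the strong maximum
principle. Fix such an $\eps$.

\emph{Step 2: replacing the potential by holes.} Choose $C_0>0$ so large that
$W+C_0>0$ and $C_0+\eps(1+\delta^4\eta)>0$ for the relevant $\eta$. We use the
following theorem of Dal Maso and Malusa \cite{DM}, applied to the measure
$(W+C_0)\,\mathrm dx$. There are domains $\cO_h$, each obtained from $\cO$ by
removing finitely many pairwise disjoint closed balls contained in $\cO$, with this
property. For every $w\in L^2(\cO)$, the solution $T_hw\in H_0^1(\cO_h)$ of
$-\Delta T_hw=w$ in $\cO_h$, extended by zero, converges in $L^2(\cO)$ as
$h\to\infty$ to
\[
T_\infty w:=(-\Delta+W+C_0)^{-1}w\in H_0^1(\cO).
\]

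The operators $T_h$ are self-adjoint on $L^2(\cO)$ and uniformly bounded into
$H_0^1(\cO)$. Hence $w_h\rightharpoonup w$ implies $T_hw_h\to T_\infty w$ in
$L^2$, and the convergence holds in operator norm. By the maximum principle
$|T_hw|\le(-\Delta_\cO)^{-1}|w|$, where $\Delta_\cO$ is the Dirichlet Laplacian of
$\cO$. So (P1) holds, with $1/h$ as the small parameter.

Now consider \eqref{eq:dirichlet} on the smooth connected domain $\cO_h$, with
\[
r=d\bigl(C_0+\eps(1+\delta^4\eta)\bigr),\quad m=DC_0,\quad
a=d\delta,\quad b=d,\quad c=D\delta c_0,\quad e=D\delta^5 .
\]
Condition (P2) is trivial, and the limit system is \eqref{eq:potential}.
Lemma~\ref{lem:persist} gives, for large $h$, the two nondegenerate equilibria or
the simple Hopf point. The equilibria are positive in $\cO_h$ by the argument of
\eqref{eq:positive}. Since $\eta$ enters only through $r$, the proof is complete.
\end{proof}

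\end{document}
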